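# Homoclinic Orbits of the Singularly Perturbed Nonlinear Schrödinger Equation: A Direct Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Y. Li's theorem that the cubic nonlinear Schrödinger equation with weak diffusion, damping and forcing has orbits homoclinic to a saddle on a codimension one surface of parameters. One contraction argument on a half-line replaces the invariant manifold theory, and no regularity in the perturbation parameter is needed. The Melnikov conditions are shown to be nondegenerate without numerical computation, for both one and two unstable modes.

## 1. Introduction

We study the equation

$$iq_t=q_{xx}+2(|q|^2-\omega^2)q+i\epsilon\,(q_{xx}-\alpha q+\beta),\tag{1.1}$$

where $q$ is even and $2\pi$-periodic in $x$, the constants $\alpha,\beta$ are positive, and $\epsilon>0$ is small. At $\epsilon=0$ the circle of equilibria $|q|=\omega$ has $N$ unstable modes, with $N=1$ for $\frac12<\omega<1$ and $N=2$ for $1<\omega<\frac32$.

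Li, McLaughlin, Shatah and Wiggins [10] found homoclinic orbits when the diffusion is truncated to a bounded operator. Zeng [13] took up the true diffusion. The theorem reproved here is due to Li [7], whose paper also reports and repairs an error in Zeng's work. Li's proof uses unstable fibers and a center-stable manifold that are differentiable in $\epsilon$ with loss of derivatives. It also uses an $\epsilon$-dependent normal form, Floquet theory, and plots of the Melnikov integrals.

We keep the geometric picture of [6, 10] and simplify the proof in three ways.

1. The explicit, $\epsilon$-independent normal form of [10] turns out to work with the true diffusion.
2. Both halves of the orbit come from one contraction with forcing in $L^1(dt)$. They are joined in the manner of Lin's method [11], and Cauchy's inequality supplies the derivative estimates.
3. The one-mode Melnikov integral is elementary. The two-mode conditions reduce to it when the two pulses are far apart.

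Section 2 treats orbits near the circle. Section 3 joins them along a breather and ends with the main theorem. The only integrable theory we quote is the classical Bäcklund–Darboux construction of breathers.

Throughout, $\delta=\epsilon^{1/2}$ and $\nu=\epsilon^{1/4}$. We write $\|\cdot\|$ for the $H^1$ norm, $\langle f\rangle$ for the spatial mean, and $f^\perp=f-\langle f\rangle$. The operator $\partial^{-1}$ gives the antiderivative with mean zero. The norms $L^1$ and $L^\infty$ refer to time. The constants $C,\lambda>0$ do not depend on $\epsilon$.

Function spaces are regarded as real spaces, so conjugation is a linear operator. When parameters are made complex, all maps are extended holomorphically to the complexified spaces without change of notation.

## 2. Local Theory

This section constructs solutions that stay near the circle and converge to the saddle in forward or backward time.

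### 2.1. Dynamics in the Invariant Plane

The functions independent of $x$ form an invariant plane $\Pi$. On it, write $q=\sqrt I e^{i\theta}$ with $I=\omega^2+J$, $J=\delta j$ and $\theta\in\mathbb R$. Then $z=(j,\theta)$ satisfies

$$\dot z=\delta Z_\delta(z),\qquad Z_\delta(z)=\big(2\beta\sqrt I\cos\theta-2\alpha I,\ \ -2j-\delta\beta I^{-1/2}\sin\theta\big).$$

The limit field $Z_0=(U'(\theta),-2j)$ conserves $j^2+U(\theta)$, where

$$U(\theta)=2\omega(\beta\sin\theta-\alpha\omega\theta).$$

If $\alpha\omega<\beta$, then $U$ has nondegenerate local maxima of distinct heights at $\theta_*\in\arccos(\alpha\omega/\beta)+2\pi\mathbb Z$. Each saddle $z_*=(0,\theta_*)$ continues analytically to a zero $z_\delta=z_*+O(\delta)$ of $Z_\delta$. These zeros all represent the same point of $\Pi$, the saddle $Q_\epsilon$.

**Lemma 2.1.** *Suppose that $\theta_+<\theta_-$, $U(\theta_+)=U(\theta_-)$ and $U'(\theta_-)\ne0$. Then $\alpha\omega<\beta$, and there is a saddle $z_*$ with the following property. The numbers*

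$$j_\pm=-\sqrt{U(\theta_*)-U(\theta_\pm)}$$

*are negative, and the orbits $y_\pm(\tau)$ of $Z_0$ with $y_\pm(0)=(j_\pm,\theta_\pm)$ tend to $z_*$ as $\tau\to\pm\infty$.*

*Proof.* The function $U$ exceeds $U(\theta_\pm)$ somewhere near $\theta_-$, and it tends to $-\infty$ at $+\infty$. Its maximum over $[\theta_+,\infty)$ is therefore attained at an interior point $\theta_*$. Hence $\alpha\omega<\beta$, and $U<U(\theta_*)$ on the rest of this half-line.

The separatrix of $z_*$ consists of a homoclinic loop on the left and two unbounded branches on the right. The branch with $j<0$ is outgoing. The point $(j_+,\theta_+)$ lies on the loop, and $(j_-,\theta_-)$ lies on the loop or on the outgoing branch. ∎

### 2.2. Coordinates and Normal Form

Near the circle write $q=e^{i\theta}(\rho+f)$ with $\rho>0$ and $\langle f\rangle=0$. Put $I=\langle|q|^2\rangle=\omega^2+J$, so that $\rho^2=I-\langle|f|^2\rangle$. Define

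$$g=f+K(f),\qquad K(f)=2\omega\,\partial^{-1}\big(f\,\partial^{-1}(f+\bar f)\big).$$

The product in brackets is odd, so it has mean zero. Thus $K$ is a bounded quadratic map on the even mean-zero functions in $H^1$, and likewise in $H^3$. It follows that $(J,\theta,g)$ are analytic coordinates near the circle.

**Lemma 2.2.** *In these coordinates (1.1) becomes*

$$\begin{aligned}\dot J&=2\epsilon(\beta\sqrt I\cos\theta-\alpha I)+\epsilon R_1,\\ \dot\theta&=-2J-\epsilon\beta I^{-1/2}\sin\theta+R_2,\\ g_t&=Lg+R_3,\end{aligned}\tag{2.1}$$

*where*

$$Lg=(\epsilon-i)g_{xx}-2iI(g+\bar g)+\epsilon(i\beta I^{-1/2}\sin\theta-\alpha)g.$$

*The remainders are analytic in $(J,\theta,g)$, in $\epsilon$ and in the parameters. They do not depend on $\theta$ when $\epsilon=0$, and*

$$|R_1|+|R_2|\le C\|g\|^2,\qquad \|R_3\|\le C(|J|+\epsilon+\|g\|)\,\|g\|^2 .$$

*Proof.* Put $m=|q|^2-I=\rho(f+\bar f)+(|f|^2)^\perp$. Substitution in (1.1) gives

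$$\begin{aligned}\dot J&=2\epsilon\big(\beta\rho\cos\theta-\alpha I-\langle|f_x|^2\rangle\big),\\ \dot\theta&=-2J-\rho^{-1}\big(\epsilon\beta\sin\theta+2\langle m\operatorname{Re}f\rangle\big),\\ f_t&=(\epsilon-i)f_{xx}-\epsilon\alpha f-i(\dot\theta+2J)f-2i\,(m\rho+mf)^\perp .\end{aligned}$$

The first two equations have the stated form. The third reads

$$f_t=Lf-2i\omega(f^2+2|f|^2)^\perp+\cdots,$$

where the omitted terms obey the bound for $R_3$.

Let $L_0f=-if_{xx}-2i\omega^2(f+\bar f)$, $\varphi=\partial^{-1}(f+\bar f)$ and $B=f\varphi$. Along the flow $f_t=L_0f$ we have $\varphi_t=-i(f-\bar f)_x$. Since $B+\bar B=\varphi\varphi_x$,

$$B_t-L_0B=i\big[2f_x\varphi_x+f\varphi_{xx}-f(f-\bar f)_x\big]=i(f^2+2|f|^2)_x .$$

Along the flow $f_t=f_{xx}$ we have $B_t-B_{xx}=-2f_x\varphi_x$. Applying $2\omega\partial^{-1}$ to both identities gives

$$K'(f)L_0f-L_0K(f)=2i\omega(f^2+2|f|^2)^\perp,\tag{2.2}$$

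$$K'(f)f_{xx}-K(f)_{xx}=-4\omega\,\partial^{-1}\big(f_x(f+\bar f)\big).\tag{2.3}$$

Now compute $g_t=f_t+K'(f)f_t$. By (2.2) the quadratic term cancels. By (2.3) the diffusion leaves a remainder $O(\epsilon\|f\|^2)$ in $H^1$. The operator $L-L_0-\epsilon\partial_x^2$ is bounded, with norm $O(|J|+\epsilon)$, so all other terms belong to $R_3$.

This proves the lemma for smooth solutions. Both systems are locally well posed in $H^1$, so it extends to mild solutions by density. ∎

**Remark 2.3.** The map $K$ is the normal form of [10], written in physical space. It was set aside in [7] because $\epsilon K(f)_{xx}$ is unbounded on $H^1$. Identity (2.3) shows that the unbounded part cancels against $\epsilon K'(f)f_{xx}$.

For $1\le k\le N$ define $\vartheta_k\in(0,\frac\pi2)$ by $\cos\vartheta_k=k/(2\omega)$. The functions $e_k^\pm=e^{\mp i\vartheta_k}\cos kx$ are eigenvectors of $L_0$, with eigenvalues $\pm\mu_k$, where $\mu_k=2\omega^2\sin2\vartheta_k$. Let $P^+$ be the projection onto the span of the $e_k^+$, along the $e_k^-$ and the higher Fourier modes. Put $P^-=1-P^+$.

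### 2.3. Orbits Asymptotic to $Q_\epsilon$

Fix $\omega$. Let $\alpha,\beta,\theta_\pm$ depend analytically on a finite-dimensional parameter $p$, and assume the hypotheses of Lemma 2.1 at a real point $p_0$. We let $p$ range over the **complex** ball $|p-p_0|<\nu$. By the stable manifold theorem in the plane, $j_\pm$ and $y_\pm$ are holomorphic in $p$, and

$$|y_\pm(\tau)-z_*|\le Ce^{-\lambda|\tau|}\quad(\pm\tau\ge0),\qquad j_+-j_-=O(\nu).$$

Suppose we are given, for large $|t|$, a solution $(J^0,\theta^0,g^0)$ of (2.1) **with $\epsilon=0$**. We assume that it is holomorphic in $p$, that $J^0=\delta j_-$, and that for $\pm t$ large

$$\theta^0(t)=\theta_\pm^0-2J^0t+\Theta(t),\qquad |\Theta(t)|+\|g^0(t)\|_{H^3}\le b(t):=Ce^{-\lambda|t|},\tag{2.4}$$

with constants $\theta^0_\pm=\theta_\pm+O(\delta)$. A breather will provide this solution in Section 3.

**Proposition 2.4.** *Fix $T$ large enough and any $\Lambda>0$, and let $\epsilon$ be small. Choose a sign $\pm$, and prescribe $\theta(\pm T)$ and $P^\mp g(\pm T)$ within $\Lambda\delta\nu$ of $\theta^0(\pm T)$ and $P^\mp g^0(\pm T)$. Then (2.1) has a solution on $\pm t\ge T$ with these data that tends to $Q_\epsilon$ and satisfies*

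$$|j-j_\pm|\le C\delta(1+|t|),\qquad \|g-g^0\|\le C\delta\nu,\qquad|\theta-\theta^0|\le C\delta\nu(1+t^2).\tag{2.5}$$

*It is holomorphic in $p$ and in the prescribed data. If everything is analytic in $\omega$ as well, then so is the solution, for each fixed $\epsilon$. The constants are locally uniform in $(p_0,\omega)$.*

*Proof.* Put $\hat z(t)=y_\pm(\delta t)+z_\delta-z_*$. We seek the solution in the form

$$z=\hat z+(0,\Theta)+\zeta,\qquad g=g^0+\delta h .$$

Here $\zeta$ and $h$ are continuous on the half-line and vanish at infinity, and we use the norms

$$\|\zeta\|_*=\|\zeta\|_{L^\infty}+\delta\|\zeta\|_{L^1},\qquad\|h\|_*=\|h\|_{L^\infty}+\epsilon\|h\|_{L^1}.$$

Write $\mathcal R=(\delta R_1,R_2)$, and let $L(z)$ denote $L$ evaluated at $z$. Then (2.1) is equivalent to

$$\dot\zeta=\delta Z_0'(y_\pm(\delta t))\,\zeta+F_1,\qquad h_t=L(\hat z(t))\,h+F_2,\tag{2.6}$$

where

$$\begin{aligned}F_1&=\delta\big[Z_\delta(z)-Z_0(y_\pm)-Z_0'(y_\pm)\zeta\big]+\mathcal R(z,g)-(0,\dot\Theta),\\ F_2&=\delta^{-1}\big[L(z)g+R_3(z,g)-g^0_t\big]-L(\hat z)h .\end{aligned}$$

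*Step 1: the linear problem.* Let $F_1,F_2\in L^1$ be given, and prescribe $\zeta_\theta(\pm T)$ and $P^\mp h(\pm T)$. We claim that (2.6) has a unique solution in our space, and that

$$\|\zeta\|_*\le C\big(|\zeta_\theta(\pm T)|+\|F_1\|_{L^1}\big),\qquad\|h\|_*\le C\big(\|P^\mp h(\pm T)\|+\|F_2\|_{L^1}\big).\tag{2.7}$$

Here $C$ is independent of $T$ once $\delta T$ is small.

In the slow time $\tau=\delta t$, the coefficient matrix of the first equation converges to a hyperbolic matrix. The equation therefore has an exponential dichotomy on $\pm\tau\ge0$ (see [2]). Its decaying homogeneous solutions are the multiples of $y_\pm'$. The $\theta$-component of $y'_\pm$ is $-2j$, which is bounded away from zero near $\tau=0$. Variation of constants gives the first estimate.

The second equation decouples into Fourier modes. On the modes $k\le N$ its matrix is $L_0+O(\delta)$ with $L_0$ hyperbolic, so the claim follows by a Neumann series.

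For $k>N$, first take $p=p_0$ and freeze the coefficients at $z_\delta$. There $J=O(\epsilon)$ and $\epsilon\beta I^{-1/2}\sin\theta=-2J$. On $(h_1+ih_2)\cos kx$, the operator $L(z_\delta)$ acts as

$$-\epsilon(\alpha+k^2)+\begin{pmatrix}0&-(k^2-2J)\\ k^2-4\omega^2-6J&0\end{pmatrix}.$$

The flow of the last matrix preserves the form $(k^2-4\omega^2-6J)h_1^2+(k^2-2J)h_2^2$. This form is uniformly comparable to $k^2(h_1^2+h_2^2)$. Hence the frozen semigroup is bounded by $Ce^{-4\epsilon t}$ on these modes.

The true operator $L(\hat z(t))$, at complex $p$, differs from the frozen one by an operator of norm at most $C\delta e^{-\lambda\delta|t|}+C\epsilon\nu$. The first term has bounded integral. By Gronwall's inequality, the evolution from $t'$ to $t\ge t'$ is bounded by $Ce^{-\epsilon(t-t')}$. Integrating forward from $T$, or from $-\infty$, proves (2.7).

*Step 2: the residual.* The function $Z_\delta(y+z_\delta-z_*)-Z_0(y)$ is $O(\delta)$ in $C^1$ and vanishes at $y=z_*$. Also, $\dot\Theta$ and $g^0_t$ are given by (2.1) with $\epsilon=0$ and $J=\delta j_-$. The $j$-component of $\hat z(t)$ differs from $j_-$ by $O(\nu+\delta|t|)$. So at $(\zeta,h)=0$,

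$$|F_1|\le C\big(\epsilon e^{-\lambda\delta|t|}+\delta b\big),\qquad\|F_2\|\le C(\nu+\delta|t|)\,b .$$

Thus $\|F_1\|_{L^1}\le C\delta$ and $\|F_2\|_{L^1}\le C\nu$. The boundary data satisfy $\zeta_\theta(\pm T)=O(\delta)$ and $P^\mp h(\pm T)=O(\nu)$.

*Step 3: the contraction.* By Lemma 2.2, a derivative of $L$, $\mathcal R$ or $R_3$ with respect to $z=(j,\theta)$ carries a factor $\delta$. Moreover $\|g\|\le b+\delta\|h\|$. For $|\zeta|,\|h\|\le1$ this gives

$$\begin{aligned}\|\partial_\zeta F_1\|&\le C\delta(\delta+b+|\zeta|),&\|\partial_hF_1\|&\le C(\delta b+\epsilon\|h\|),\\ \|\partial_\zeta F_2\|&\le C(b+\delta\|h\|),&\|\partial_hF_2\|&\le C(b+\delta|\zeta|+\epsilon\|h\|).\end{aligned}$$

Consider the ball $\|\zeta\|_*+\|h\|_*\le r$, and estimate each product by one $L^1$ norm and one $L^\infty$ norm. As maps into $L^1$, the functions $F_1$ and $F_2$ then have Lipschitz constants

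$$C(\delta+r)\qquad\text{and}\qquad C\big(\|b\|_{L^1(|t|\ge T)}+r\big),$$

with $C$ independent of $T$.

Choose $T$ so that the term containing $b$ is small, and take $r$ to be a large multiple of $\nu$. For small $\epsilon$, solving (2.6) by Step 1 is a contraction of this ball. Its fixed point satisfies $\|h\|_*\le C\nu$. By (2.7) it also satisfies the better bound

$$\|\zeta\|_*\le C\delta+C(\delta+r)r\le C\delta .$$

This proves convergence to $Q_\epsilon$ and the first two estimates in (2.5). The $\theta$-equation then gives $|\dot\theta-\dot\theta^0|\le C\delta\nu(1+|t|)$, and integration gives the third.

The contraction is holomorphic in $p$ and in the data, so its fixed point is too. Finally, $\omega$ enters (2.6) only through bounded operators and exponentially decaying functions. For fixed $\epsilon$, the analytic implicit function theorem therefore gives analyticity in $\omega$. ∎

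**Remark 2.5.** The normal form is needed at one point. A quadratic term in $R_3$ would add $\delta\|h\|$ to the bound for $\partial_hF_2$, and this can have $L^1$ norm $r/\delta$.

## 3. Global Theory

We start with an orbit that leaves $Q_\epsilon$ and follow it along a breather up to time $T$. There we compare it with an orbit that returns to $Q_\epsilon$. They differ in only $N+1$ coordinates. The Melnikov integrals measure $N$ of them, and the second measurement handles the remaining one.

### 3.1. Integrable Theory

For $a$ near $\omega$, consider

$$u_t=\mathcal N(u):=-i\big[u_{xx}+2(|u|^2-a^2)u\big].$$

In this subsection $\vartheta_k$, $\mu_k$ and $e_k^\pm$ are defined with $a$ in place of $\omega$. Put $\Sigma=\vartheta_1+\dots+\vartheta_N$.

The Bäcklund–Darboux transformation [12, 9] of the constant solution $a$ gives the Akhmediev breathers [1],

$$\Gamma_k=-a+\frac{k\cosh(\tau_k-i\vartheta_k)}{D_k},\qquad D_k=\cosh\tau_k+\sin\vartheta_k\cos kx,\tag{3.1}$$

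where $\tau_k=\mu_kt+\mathrm{const}$. The sign of each $\cos kx$ may be reversed without affecting the argument. For $N=1$ we take $\Gamma=\Gamma_1$.

For $N=2$, let $V_k=(\Gamma_k-a,\,-\partial_xD_k/D_k)\in\mathbb C\times\mathbb R$. A direct computation gives $|V_k|^2=4a^2-k^2$. By Bianchi's permutability formula (see, for example, [5]), the twice transformed solution is

$$\Gamma=a+\frac{|V_1|^2-|V_2|^2}{|V_1-V_2|^2}\,(\Gamma_1-\Gamma_2)=a+\frac{3(\Gamma_1-\Gamma_2)}{|V_1-V_2|^2}.\tag{3.2}$$

To recall why, write the Darboux matrices as $\xi-iW_k$, where $\xi$ is the spectral parameter. The traceless Hermitian matrix $2W_k$ represents the vector $V_k$. The second transformation has the matrix $(W_1-W_2)W_2(W_1-W_2)^{-1}$, and adding this to $W_1$ gives (3.2).

We normalize $\tau_1=\mu_1t$ and $\tau_2=\mu_2t+\Delta$. Three properties of $\Gamma$ will be used.

**(B1)** As an $H^3$-valued function of the $\tau_k$, $\Gamma$ is analytic on $[-\infty,\infty]^N$, with $e^{-|\tau_k|}$ as the coordinate at the ends. This holds for (3.1) by inspection, and for (3.2) because $|V_1-V_2|\ge|V_1|-|V_2|>0$. Consequently the solutions

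$$v_k=\mu_k\,\partial_{\tau_k}\Gamma$$

of the linearized equation satisfy $\|v_k\|_{H^3}\le Ce^{-|\tau_k|}$.

**(B2)** Let $N=2$ and $\{k,l\}=\{1,2\}$. At $\tau_l=\pm\infty$, $\Gamma$ equals $e^{\mp2i\vartheta_l}$ times a translate of $\Gamma_k$ in $(\tau_k,x)$. Indeed, there $V_l=(ae^{\mp2i\vartheta_l}-a,0)$ and $|V_1-V_2|^2=3\tilde D_k/D_k$, where

$$\tilde D_k=\cosh(\tau_k\pm\ell)-(-1)^k\sin\vartheta_k\cos kx,\qquad e^\ell=\frac{\sin(\vartheta_1-\vartheta_2)}{\sin\Sigma}.$$

Substitution in (3.2) yields the translate of $\Gamma_k$ whose denominator is $\tilde D_k$.

**(B3)** As $t\to\pm\infty$, $\Gamma\to ae^{\mp2i\Sigma}$ exponentially. As $t\to+\infty$, $v_k(t)$ is a nonzero real multiple of $e^{-2i\Sigma}(e_k^-+o(1))$. Both facts follow from (B1), (B2) and the expansion

$$\Gamma_k=ae^{-2i\vartheta_k}\big[1-2\sin2\vartheta_k\,e^{-\tau_k}e_k^-+O(e^{-2\tau_k})\big].$$

### 3.2. Melnikov Analysis

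The symplectic form $\Omega(v,w)=2\operatorname{Im}\langle v\bar w\rangle$ is preserved by the linearization of $u_t=\mathcal N(u)$. Given a phase $\gamma$, evaluate everything at $a=\omega$ and put $\theta_\pm=\gamma\mp2\Sigma$. Define $M=(M_0,\dots,M_N)$ by

$$\begin{aligned}M_0&=U(\theta_-)-U(\theta_+)=4\omega\big(\beta\cos\gamma\,\sin2\Sigma-2\alpha\omega\Sigma\big),\\ M_k&=\int_{-\infty}^\infty\Omega\big(v_k,\ \Gamma_{xx}-\alpha\Gamma+\beta e^{-i\gamma}\big)\,dt\qquad(1\le k\le N).\end{aligned}\tag{3.3}$$

The parameters other than $\omega$ are $p=(n,\sigma)$, where $n$ is the unknown and $\sigma$ is free:

- for $N=1$, $n=(\alpha,\gamma)$ and $\sigma=\beta$;
- for $N=2$, $n=(\alpha,\beta,\gamma)$ and $\sigma=\Delta$.

We call a real zero $p_0$ of $M$ *regular* if $\alpha,\beta>0$, $U'(\theta_-)\ne0$ and $\partial_nM$ is invertible.

Fix a regular zero $p_0$, and let $p$ be complex with $|p-p_0|<\nu$. Lemma 2.1 provides $j_\pm$. Put

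$$J^0=\delta j_-,\qquad a^2=\omega^2+J^0,\qquad\phi(t)=\gamma-2J^0t .$$

Then $q^0=e^{i\phi}\Gamma$ solves (1.1) with $\epsilon=0$. By conservation of mass, $\langle|q^0|^2\rangle=a^2$. By (B1) and (B3), its coordinates satisfy (2.4).

For a solution $q$ of (1.1), the function $u=e^{-i\phi}q$ satisfies

$$u_t=\mathcal N(u)+\epsilon\,(u_{xx}-\alpha u+\beta e^{-i\phi}).\tag{3.4}$$

Let $q^-$ be the solution from Proposition 2.4 on $t\le-T$ that has the same $\theta$ and $P^+g$ as $q^0$ at $t=-T$. By (2.5), $\|q^--q^0\|\le C\delta\nu$ at that time. The semigroup $e^{(\epsilon-i)t\partial_x^2}$ is a contraction on $H^1$, and $\Gamma$ solves (3.4) up to an error $O(\epsilon)$ in $H^1$. By Gronwall's inequality, $q^-$ continues to $t=T$ with the same bound.

We may therefore apply Proposition 2.4 again. Let $q^+$ be the solution on $t\ge T$ that has the same $\theta$ and $P^-g$ as $q^-$ at $t=T$. With $u^\pm=e^{-i\phi}q^\pm$, define

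$$d_k=\epsilon^{-1}\,\Omega\big(v_k(T),\ u^-(T)-u^+(T)\big)\qquad(1\le k\le N).$$

**Lemma 3.1.** *Uniformly in the complex ball, $d_k=M_k+O(\delta)$.*

*Proof.* Let $w=u^\pm-\Gamma$, each on its own time interval. For $|t|\le1/\delta$, the function $w$ is bounded, and (2.5) gives $\|w\|\le C\delta\nu(1+t^2)$. Since the linearized flow preserves $\Omega$,

$$\frac d{dt}\Omega(v_k,w)=\Omega\big(v_k,\ \mathcal N(\Gamma+w)-\mathcal N(\Gamma)-\mathcal N'(\Gamma)w\big)+\epsilon\,\Omega\big(v_k,\ u_{xx}-\alpha u+\beta e^{-i\phi}\big).$$

In the term containing $w_{xx}$, move the derivatives onto $v_k$. The right side becomes

$$\epsilon\,\Omega\big(v_k,\ \Gamma_{xx}-\alpha\Gamma+\beta e^{-i\gamma}\big)+O\Big(e^{-\lambda|t|}\big[\|w\|^2+\epsilon\|w\|+\epsilon\delta|t|\big]\Big).$$

Since $(\delta\nu)^2=\epsilon\delta$, the error has integral $O(\epsilon\delta)$.

Integrate over $[-1/\delta,T]$ for $u^-$ and over $[T,1/\delta]$ for $u^+$, and add the results. The boundary terms at $\pm1/\delta$ and the tails of the main integral are exponentially small. Replacing $a$ by $\omega$ changes that integral by $O(\delta)$. ∎

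### 3.3. The Second Measurement

Let $j^\pm(t)$ be the $j$-coordinate of $q^\pm$, and define

$$d_0=(j_++j_-)\big(j^+(T)-j^-(T)\big).$$

By (2.5), $j^\pm(\pm T)=j_\pm+O(\delta)$. On $[-T,T]$ the mass $\langle|q^-|^2\rangle$ changes by $O(\epsilon)$, so $j^-(T)=j_-+O(\delta)$ as well. Hence

$$d_0=j_+^2-j_-^2+O(\delta)=M_0+O(\delta).\tag{3.5}$$

**Theorem 3.2.** *Let $n_0(\sigma,\omega)$ be an analytic family of regular zeros of $M$, defined near a compact set $\mathcal K$. For small $\epsilon$ there is a real analytic function $n_\epsilon$ near $\mathcal K$ with*

$$n_\epsilon=n_0+O(\delta),\qquad\partial_\sigma n_\epsilon=\partial_\sigma n_0+O(\nu).$$

*At these parameter values, (1.1) has an orbit homoclinic to $Q_\epsilon$ that does not lie in $\Pi$.*

*Proof.* Put $d=(d_0,\dots,d_N)$. We first show that for real $p$, the equation $d=0$ implies $q^-(T)=q^+(T)$.

If $d_0=0$, the two states have the same $J$, $\theta$ and $P^-g$. Their $g$-coordinates thus differ by some $\xi$ in the span of the $e_l^+$. For fixed $(J,\theta)$, the map $g\mapsto\rho+f$ has derivative $\mathrm{id}+O(\|g\|)$. Therefore

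$$u^-(T)-u^+(T)=e^{-2i\Sigma}\big(\xi+o(1)\|\xi\|\big),$$

where $o(1)$ is small if $T$ is large and then $\epsilon$ is small. By (B3), the equation $d_k=0$ gives $\Omega(e_k^-,\xi)=o(1)\|\xi\|$. The matrix $\Omega(e_k^-,e_l^+)$ is diagonal, with nonzero entries $\sin2\vartheta_k$. So $\xi=0$, provided $T$ was fixed large enough.

In that case $q^-$ and $q^+$ form a single orbit homoclinic to $Q_\epsilon$. It is close to $q^0$ on $[-T,T]$, so it does not lie in $\Pi$.

It remains to solve $d=0$. The map $d$ is holomorphic in the ball $|p-p_0|<\nu$ and is real for real $p$. By Lemma 3.1 and (3.5), $d=M+O(\nu^2)$ there. Cauchy's inequality gives

$$\partial_pd=\partial_pM(p_0)+O(\nu)\qquad\text{for }|p-p_0|\le\nu/2 .$$

Hence, for fixed $(\sigma,\omega)\in\mathcal K$, the map $n\mapsto n-\partial_nM(p_0)^{-1}d$ is a contraction of the real ball $|n-n_0|\le\nu/2$. It moves the center by $O(\delta)$, so its unique fixed point is $n_\epsilon=n_0+O(\delta)$.

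For fixed $\epsilon$, the map $d$ is analytic in $(p,\omega)$, and its definition does not involve $p_0$. The implicit function theorem gives the analyticity of $n_\epsilon$ and the estimate for $\partial_\sigma n_\epsilon$. ∎

### 3.4. Evaluation of the Melnikov Integrals

From now on $a=\omega$. Put $A_k=\frac23(4\omega^2-k^2)$.

**Lemma 3.3.** *The integral in (3.3), taken along the single breather $\Gamma_k$ with $v_k=\partial_t\Gamma_k$, equals*

$$m_k(\gamma)=4\omega\sin2\vartheta_k\,\big[\omega(\alpha+A_k)-\beta\cos\gamma\big].$$

*Proof.* Drop the index from $\Gamma_k,D_k,\tau_k,\vartheta_k$. Write $s=\sin\vartheta$ and $c=\cos\vartheta$, so that $k=2\omega c$. Then

$$\Gamma+\omega=ke^{-i\psi}\Phi,\qquad\psi=\arg\cosh(\tau+i\vartheta),\qquad\Phi=\frac{\sqrt{\cosh^2\tau-s^2}}{D}.$$

The angle $\psi$ increases from $-\vartheta$ to $\vartheta$. The real function $\Phi$ is a Poisson kernel, $\Phi=\sum_{l\in\mathbb Z}(-r)^{|l|}e^{ilkx}$, where

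$$\eta:=\frac{1+r^2}{1-r^2}=\frac{\cosh\tau}{\sqrt{\cosh^2\tau-s^2}}=\frac{\cos\psi}c .$$

Parseval's identity gives $\langle\Phi^2\rangle=\eta$ and $\langle\Phi_x^2\rangle=\frac12k^2\eta(\eta^2-1)$. Therefore

$$\int\Omega(\Gamma_t,\Gamma_{xx})\,dt=k^4\int_{-\vartheta}^{\vartheta}\eta(\eta^2-1)\,d\psi=\frac{4k^4s^3}{3c^3}=4\omega^2A_k\sin2\vartheta,$$

$$\int\Omega(\Gamma_t,\Gamma+\omega)\,dt=-2k^2\int_{-\vartheta}^{\vartheta}\eta\,d\psi=-8\omega^2\sin2\vartheta .$$

For a constant $w$, the limits of $\Gamma$ give $\int\Omega(\Gamma_t,w)\,dt=-4\omega\sin2\vartheta\,\operatorname{Re}w$. Taking $w=\alpha\omega+\beta e^{-i\gamma}$ and combining the three identities proves the lemma. ∎

The one-mode integral was expressed through the Hamiltonian in [8]. Related first-order perturbation formulas along the Akhmediev breather appear in [3, 4].

**One unstable mode.** Here $\Sigma=\vartheta_1$, and $M=0$ is a nonsingular linear system for $(\alpha,\beta\cos\gamma)$. Its solution is

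$$\alpha=\alpha_0(\omega):=\frac{2(4\omega^2-1)\sin2\vartheta_1}{3(2\vartheta_1-\sin2\vartheta_1)}>0,\qquad\beta\cos\gamma=\beta_{\min}(\omega):=\frac{2\vartheta_1\,\omega\,\alpha_0(\omega)}{\sin2\vartheta_1}.\tag{3.6}$$

There is no solution for $\beta<\beta_{\min}$. For $\beta>\beta_{\min}$, take $\gamma\in(0,\frac\pi2)$. Then $\partial_nM$ is invertible, because $\sin\gamma\ne0$. Moreover

$$\beta\cos\theta_-<\beta\cos\gamma\,\cos2\vartheta_1=\alpha\omega\cdot2\vartheta_1\cot2\vartheta_1<\alpha\omega,$$

so $U'(\theta_-)<0$. We thus have a family of regular zeros over

$$G_1=\{(\beta,\omega):\ \tfrac12<\omega<1,\ \ \beta>\beta_{\min}(\omega)\}.$$

**Two unstable modes.** Now $M=0$ is a $3\times3$ linear system for

$$(\alpha,X,Y)=(\alpha,\ \beta\cos\gamma,\ \beta\sin\gamma),$$

with coefficients analytic in $(\Delta,\omega)$. Where it is nonsingular, denote the resulting values of $\alpha$ and $\beta$ by $\alpha_0(\Delta,\omega)$ and $\beta_0(\Delta,\omega)$. Let $G_2$ be the open set of $(\Delta,\omega)$ at which the system is nonsingular and

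$$\alpha_0>0,\qquad U'(\theta_-)\ne0,\qquad\partial_\Delta(\alpha_0,\beta_0)\ne0 .$$

If $\alpha>0$, then $M_0=0$ forces $\beta\neq0$. So the zeros over $G_2$ are regular.

**Lemma 3.4.** *Fix $\omega\in(1,\frac32)$ with $\omega\ne\sqrt5/2$. For all large $|\Delta|$ the system is nonsingular and $\alpha_0>0$. Outside a discrete set of $\Delta\in\mathbb R$, the system is nonsingular, and $\alpha_0>0$ implies $(\Delta,\omega)\in G_2$.*

*Proof.* Use $\tau_k$ as the variable of integration in $M_k$, and let $\Delta\to\mp\infty$. By (B1), (B2) and dominated convergence,

$$M_1\to m_1(\gamma\pm2\vartheta_2),\qquad M_2\to m_2(\gamma\mp2\vartheta_1).$$

The limit system is therefore

$$\begin{aligned}X\sin2\Sigma&=2\Sigma\,\omega\alpha,\\ X\cos2\vartheta_2\mp Y\sin2\vartheta_2&=\omega(\alpha+A_1),\\ X\cos2\vartheta_1\pm Y\sin2\vartheta_1&=\omega(\alpha+A_2).\end{aligned}\tag{3.7}$$

Multiply the last two equations by $\sin2\vartheta_1$ and $\sin2\vartheta_2$, add them, and compare with the first. This gives

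$$\alpha=\frac{A_1\sin2\vartheta_1+A_2\sin2\vartheta_2}{(2\vartheta_1-\sin2\vartheta_1)+(2\vartheta_2-\sin2\vartheta_2)}>0 .$$

We have $\sin2\Sigma=0$ only when $\cos^2\vartheta_1+\cos^2\vartheta_2=1$, that is, when $\omega=\sqrt5/2$. So (3.7) is nonsingular, with solution $(\alpha_\infty,X_\infty,\pm Y_\infty)$. This proves the first assertion.

Next, $Y_\infty\ne0$. Otherwise $A_1>A_2>0$ would give

$$X_\infty\cos2\vartheta_2>X_\infty\cos2\vartheta_1>0 .$$

Since $\cos2\vartheta_2>\cos2\vartheta_1$, this forces $X_\infty>0$. That contradicts $\cos2\vartheta_1=\frac1{2\omega^2}-1<0$.

By Cramer's rule, $(\alpha,X,Y)$ is meromorphic in $\Delta\in\mathbb R$. We have just shown that $Y$ has different limits at the two ends, while $\alpha$ and $X$ have equal limits. Hence

$$U'(\theta_-)=2\omega\,(X\cos2\Sigma-Y\sin2\Sigma-\alpha\omega)$$

also has different limits, and its zeros are isolated.

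Finally, suppose $\alpha$ and $\beta^2=X^2+Y^2$ were both constant. Then $M_0=0$ would make $X$ constant. So $Y^2$ would be constant, and hence $Y$, which is false. Thus the zeros of $\partial_\Delta(\alpha,\beta^2)$ are isolated as well. ∎

**Remark 3.5.** These are the approximate surfaces of [7]. There our $\Delta$ is called $\Delta\rho$, the phase $\gamma$ has the opposite sign, and $M_0$ is the second distance $\tilde d$.

The Melnikov vectors of [7] are gradients of conserved quantities. The corresponding Hamiltonian vector fields along $\Gamma$ solve the linearized equation and decay exponentially as $t\to-\infty$. Such solutions form an $N$-dimensional space, spanned by the $v_k$. So the Melnikov integrals of [7] are linear combinations of $M_1,\dots,M_N$, and every zero of $M$ solves the linear system of [7]. The functions $1/\kappa(\omega)$, $1/\tilde\chi(\omega,\Delta\rho)$ and $\beta(\omega,\Delta\rho)$ obtained there from that system are therefore our $\alpha_0$ and $\beta_0$.

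### 3.5. The Main Theorem

**Theorem 3.6.** *Let $N\in\{1,2\}$, and let $\mathcal K\subset G_N$ be compact. There is $\epsilon_0>0$ such that, for every $\epsilon\in(0,\epsilon_0)$, there is a real analytic surface of codimension one in the space of $(\alpha,\beta,\omega)$, parametrized over $\mathcal K$ as follows.*

1. *For $N=1$ it is a graph $\alpha=\alpha_0(\omega)+O(\sqrt\epsilon)$, with $\alpha_0$ given by (3.6).*
2. *For $N=2$ it is an immersed surface $(\alpha,\beta)=(\alpha_0,\beta_0)(\Delta,\omega)+O(\sqrt\epsilon)$.*

*At every point of the surface, $0<\alpha\omega<\beta$, and (1.1) has an orbit homoclinic to $Q_\epsilon$ that does not lie in $\Pi$. The orbit converges to $Q_\epsilon$ in every Sobolev norm. The values of $\omega$ that occur in $G_1$ and $G_2$ include all of $(\frac12,\frac32)\setminus S$, where $S=\{1,\sqrt5/2\}$.*

*Proof.* Apply Theorem 3.2 to the regular zeros found in Section 3.4. For $N=2$, the estimate for $\partial_\sigma n_\epsilon$ shows that $\partial_\Delta(\alpha,\beta)\ne0$. Hence $(\Delta,\omega)\mapsto(\alpha,\beta,\omega)$ is an immersion.

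The inequalities $0<\alpha\omega<\beta$ hold on the limit surface by Lemma 2.1, so they persist for small $\epsilon$. For $\epsilon>0$, parabolic smoothing upgrades convergence in $H^1$ to convergence in every Sobolev norm. The last assertion follows from the definition of $G_1$ and from Lemma 3.4. ∎

By exhausting $G_N$ with compact sets, one may fix a single $\epsilon_0$ and let the parameter domain increase to all of $G_N$ as $\epsilon\to0$.
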